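\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\E}{\mathbb{E}}

\title{Exact Spanning Tree Sampling in\\ Constant Rounds of Congested Clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a random spanning tree can be sampled exactly in $O(1)$ rounds of the Congested Clique model, and in $O(\log^2 n)$ rounds of the Broadcast Congested Clique model. Both bounds hold in expectation and with high probability, for edge weights of any polynomial bit length. The Congested Clique bound is optimal up to a constant factor. The best previous algorithm, due to Anari and Haqi (2026), has total variation error $\varepsilon$ and takes $\log(1/\varepsilon)\log(nU)\log^{O(1)}n$ rounds in either model, where $U$ is the largest weight.
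\end{abstract}

\section{Introduction}

A connected graph $G=(V,E)$ with $n$ vertices and positive edge weights defines a distribution on its spanning trees,
\[
\mu(T)\propto\prod_{e\in T}w_e,
\]
which is uniform when all weights are equal. Samples from $\mu$ are building blocks of graph sparsifiers \cite{GRV09} and of approximation algorithms for the Traveling Salesperson Problem \cite{KKO21}.

The classical samplers of Aldous \cite{Ald90}, Broder \cite{Bro89} and Wilson \cite{Wil96} follow long random walks. Shortcutting these walks led to almost linear running time \cite{KM09,Sch18}, and Markov chains on the set of trees led to nearly linear time \cite{ALOVV21,ALV22}.

We study the problem in the Congested Clique, where each vertex is a machine and every two machines exchange $O(\log n)$ bits per round. We also consider the Broadcast Congested Clique (BCC), where a machine must send the same message to everyone. Pemmaraju, Roy and Sobel \cite{PRS25} gave the first sublinear Congested Clique samplers: an approximate one in $\widetilde O(n^{1/2+\alpha})$ rounds and an exact one in $\widetilde O(n^{2/3+\alpha})$ rounds, where $\alpha\approx0.157$ is the exponent of matrix multiplication in the model. Anari and Haqi \cite{AH26} then reached total variation distance $\varepsilon$ in $\log(1/\varepsilon)\log(nU)\log^{O(1)}n$ rounds, even in BCC, for integer weights at most $U$. Their preprocessing alone uses an $O(\log^5n\log(nU))$-round sparsifier \cite{FdV22}. A \emph{minimum} spanning tree, in contrast, takes $O(1)$ Congested Clique rounds \cite{Now21}.

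\subsection{Our Contribution}

We show that, in the Congested Clique, sampling a spanning tree has the same round complexity as finding a minimum one.

\begin{theorem}[\textbf{Main Result}]\label{thm:main}
Fix $c>0$. For connected graphs with integer weights $1\le w_e\le U$, where $\log U\le n^{O(1)}$, there are algorithms whose output has distribution exactly $\mu$ and which run in
\begin{enumerate}
\item[(i)] $O(1)$ rounds of the Congested Clique;
\item[(ii)] $O(\log^2n)$ rounds of the Broadcast Congested Clique.
\end{enumerate}
Each bound holds in expectation and with probability at least $1-n^{-c}$. At the end, every machine knows the tree.
\end{theorem}

The hidden constants depend only on $c$ and on the exponent in the bound on $\log U$. Stopping at the deadline gives samplers with the same bounds in the worst case and total variation error at most $n^{-c}$.

Part (i) is optimal up to a constant factor. We do not know whether part (ii) is optimal. In particular, we have not matched the $O(\log n)$ BCC rounds of Bor\r{u}vka's algorithm. Both models leave local computation unrestricted, and we use this freedom: unlike those of \cite{PRS25}, our local computations are not all polynomial time.

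\subsection{Related Work}

The closest work is \cite{AH26}, which implements the complement down-up walk of Anari, Liu and Vuong \cite{ALV22} by assigning edges to endpoints so that no machine is overloaded. Part (ii) follows the same plan. It uses a new, exact way to stop the walk, and a faster sparsifier based on iterative row sampling \cite{LMP13,KLMMS17}. Correcting a nearly exact sampler by a rarely used brute-force step is a known device; see G\"obel, Liu, Manurangsi and Pappik \cite{GLMP24}.

Part (i) needs a different plan, because the down-up walk reads more edges than one machine can receive. We run it on a Schur complement instead. Schur complements appear in earlier tree samplers \cite{Sch18,PRS25}. Sampling their edges by extending graph edges with random walks to random terminals is due to Durfee, Gao, Goranci and Peng \cite{DGGP19}. Our main new ingredient lifts a random tree of the Schur complement to an exact sample of part of the tree of $G$, using only $O(n)$ words. It is related to Wilson's algorithm and to the partial loop erasure of Cao \cite{Cao23}. We finish the tree with the Poisson form of the Aldous--Broder algorithm, as used by Hutchcroft \cite{Hut18}.

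We also need many independent walks of polylogarithmic length in $O(1)$ rounds. The doubling method takes $O(\log\log n)$ rounds for walks of this length \cite{PRS25}. We speed it up with the opportunistic information gathering of Chang, Fischer, Ghaffari, Uitto and Zheng \cite{CFGUZ19}. For recent bounds on walks and random trees in the CONGEST model, see \cite{CON26}.

\section{Preliminaries}

We first describe the models, and then the facts about resistances and the down-up walk that we use. Throughout, $n$ is large and $C$ stands for sufficiently large constants. \emph{With high probability} (w.h.p.) means with probability at least $1-n^{-c'}$, where $c'$ can be made any constant by adjusting the other constants. We put $M=\lceil C\log n\rceil$.

\subsection{Congested Clique and Broadcast Congested Clique}

\begin{definition}
In the \emph{Congested Clique} there is one machine per vertex, which initially knows its incident edges and their weights. In each round, each machine may send one \emph{word} of $O(\log n)$ bits to each other machine. In the \emph{Broadcast Congested Clique}, it must send the same word to all of them. Local computation is unrestricted, and a machine can sample from any distribution that it can specify. Data known to all machines is \emph{public}.
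\end{definition}

\begin{definition}
A protocol \emph{undersamples} a distribution $\mu$ if it either announces failure or produces an output, and $\Pr[\text{the output is }x]\le\mu(x)$ for all $x$.
\end{definition}

Undersampling is preserved by running stages in sequence and by declaring additional failures. Every step below has a budget of rounds and message sizes, and the protocol fails if a budget would be exceeded. The estimates that hold only w.h.p.\ will affect the failure probability, but never the undersampling property.

\begin{lemma}\label{lem:exact}
Let $w'$ be obtained by rounding each weight up to $C\log n$ significant bits, and let $\mu'$ be its tree distribution. Suppose that an $r$-round protocol undersamples $\mu'$ and succeeds w.h.p. Then $\mu$ can be sampled exactly, in the same model, in $O(r)$ rounds in expectation and w.h.p.
\end{lemma}

\begin{proof}
We have $w\le w'\le(1+\eta)w$ with $\eta=O(n^{-C})$, so $\mu'\le(1+\eta)^n\mu$ pointwise. Run the protocol, and also fail with probability $1-(1+\eta)^{-n}$. The probabilities $\nu(T)$ of the successful outputs now satisfy $\nu\le\mu$.

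On failure, broadcast the whole input in $n^{O(1)}$ rounds. Machine $1$ computes $\nu$, samples from the distribution proportional to $\mu-\nu$, and announces the tree. The output has law $\mu$. If $c'$ is large enough, the fallback adds $o(1)$ expected rounds.
\end{proof}

From now on the weights are rounded, so each fits in a word in floating-point form. Other real numbers are sent in the same form. W.h.p.\ the positive numbers that we send lie between $2^{-\poly(n)}$ and $2^{\poly(n)}$.

\subsubsection{Data Transmissions}

\begin{lemma}[\cite{Len13,Now21}]\label{lem:tools}
Each of the following takes $O(1)$ deterministic Congested Clique rounds: delivering messages when each machine is the source and the destination of $O(n)$ words; sorting $O(n)$ keys per machine; and computing a maximum spanning forest.
\end{lemma}

We use the standard consequences without comment. As long as each machine handles $O(n)$ words, in $O(1)$ rounds we can spread records evenly, look up keys in a distributed table, and take sums or minima of records with equal keys. Floating-point sums are computed to within a factor of two, by first finding the largest term. Any $O(n)$ words can be made public in $O(1)$ rounds.

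\subsection{Effective Resistance Computation}

Let $\Gamma$ be a connected weighted multigraph. We allow countably many edges of finite total weight. Write $L_\Gamma$ for its Laplacian, $\mu_\Gamma$ for its tree distribution, and $R_\Gamma$ for effective resistance. For any edge or walk $e$ with ends $u,v$, put $R_\Gamma(e)=R_\Gamma(u,v)$. We abbreviate $L=L_G$ and $R=R_G$. We write $R(x,A)$ for the resistance between $x$ and a set $A$, and $d_x$ for the weighted degree. A graph $H$ is a \emph{$B$-approximation} of $\Gamma$ if $L_\Gamma/B\preceq L_H\preceq BL_\Gamma$.

The following facts are standard \cite{LP16}; (F3) is due to Feder and Mihail \cite{FM92}.
\begin{enumerate}
\item[(F1)] $R_\Gamma$ is a metric, it does not increase when edges are added, and $(f(u)-f(v))^2\le R_\Gamma(u,v)\,f^\top L_\Gamma f$ for all $f$.
\item[(F2)] For $T\sim\mu_\Gamma$ we have $\Pr[e\in T]=w_eR_\Gamma(e)$ and $\Pr[X\subseteq T]\le\prod_{e\in X}\Pr[e\in T]$. Hence nonnegative linear functions of $T$ obey the Chernoff upper tail bound.
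\item[(F3)] If $e$ is not a bridge, then $\mu_\Gamma(\cdot\mid e\in T)$ and $\mu_\Gamma(\cdot\mid e\notin T)$ have a coupling in which the trees differ by one exchange of edges.
\item[(F4)] A random walk stopped at $A$ visits $x\notin A$ on average $\Pr[\text{it hits }x]\,d_xR(x,A)$ times. From $x$, it reaches $A$ before returning with probability $1/(d_xR(x,A))$.
\end{enumerate}

\begin{lemma}[Matrix Bernstein inequality \cite{Tro12}, Poisson form]\label{lem:chernoff}
Let $\Gamma$ have at most $n$ vertices, and let $Y$ be a sum of positive semidefinite matrices over the points of a Poisson process. If $\E Y\preceq L_\Gamma$ and every term is $\preceq O(1/M)L_\Gamma$, then w.h.p.\ $\pm(Y-\E Y)\preceq L_\Gamma/2$.
\end{lemma}

\begin{theorem}[{\cite[Theorem 1]{KLMMS17}}]\label{thm:sketch}
There is a random linear sketch of simple unweighted $N$-vertex graphs, whose seed and value have $N\polylog N$ bits, with the following property. With high probability in $N$, one can recover from the sketch a reweighted subgraph with $O(N\log N)$ edges that is a $2$-approximation of the graph.
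\end{theorem}

For a walk $\gamma$, let $p(\gamma)$ be the product of its transition probabilities. Let $w(\gamma)$ be the product of its edge weights divided by the product of the degrees of its interior vertices, with multiplicity. Then $w(\gamma)=d_ap(\gamma)$ if $\gamma$ starts at $a$, and $w(\gamma)$ is invariant under reversal.

\begin{definition}
For a set $S\subseteq V$ of \emph{terminals}, the multigraph $\Gamma_S$ has vertex set $S$. It has an edge of weight $w(\gamma)$ for each walk $\gamma$, up to reversal, that joins two distinct terminals and has no terminal in its interior.
\end{definition}

The Laplacian of $\Gamma_S$ is the Schur complement of $L$ onto $S$, so $R_{\Gamma_S}$ agrees with $R$ on $S$ (see \cite{DGGP19}).

\subsection{Complement Down-Up Walk}

We use a Poisson version of the walk of \cite{ALV22}. Let $H$ be any connected weighted graph on the vertices of $\Gamma$. A \emph{batch} for $(\Gamma,H)$ is a Poisson process on the edges of $\Gamma$ with intensity $\lambda_e=Mw_eR_H(e)$. One step of the walk adds a fresh batch $Z$ to the current tree $T$, gives every copy of an edge $e$ the weight $1/R_H(e)$, and samples a weighted spanning tree of $T+Z$.

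\begin{lemma}\label{lem:stationary}
For every $H$, this step preserves $\mu_\Gamma$.
\end{lemma}

\begin{proof}
Let $T\sim\mu_\Gamma$. Given that $T+Z$ has multiplicities $(x_e)$, the probability that $T=\tau$ is proportional to $\prod_{e\in\tau}w_ex_e/\lambda_e$, and so to $\prod_{e\in\tau}x_e/R_H(e)$. The step therefore resamples $T$ from its conditional law given $T+Z$.
\end{proof}

\section{Distributed Sampling Algorithm}

By Lemma~\ref{lem:exact}, it is enough to undersample $\mu$ and succeed w.h.p. We need the following components.
\begin{enumerate}
\item A rule that undersamples trees of a $k$-vertex graph from $O(k\log^2n)$ sampled edges (Section~\ref{sec:rule}). With $k=n$, this gives the BCC algorithm (Section~\ref{sec:bcc}).
\item A constant-round way to run random walks until they hit a set $S$ of $k=n/\polylog n$ terminals (Sections~\ref{sec:blocks} and~\ref{sec:walks}).
\item A way to apply the rule to $\Gamma_S$ on a single machine (Section~\ref{sec:schur}).
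\item A way to turn the tree of $\Gamma_S$ into the part of the tree of $G$ that connects $S$ (Section~\ref{sec:lift}), and to attach the other vertices (Section~\ref{sec:attach}).
\end{enumerate}

\subsection{Stopping the Walk Exactly}\label{sec:rule}

\begin{proposition}\label{prop:rule}
Let $\Gamma$ have $k\le n$ vertices. There is a rule that sees only $H$ and the endpoints of the points in $2M$ independent batches $Z_1,\dots,Z_{2M}$, and either fails or selects a spanning tree among these points. It undersamples $\mu_\Gamma$ for every $H$. If $H$ is an $O(1)$-approximation of $\Gamma$, then w.h.p.\ the rule succeeds and the batches have $O(k\log^2n)$ points in total.
\end{proposition}

\begin{proof}
Regard the points as distinct \emph{tokens}, and add one \emph{dummy} token for each pair of vertices. A token $e$ has weight $1/R_H(e)$. For a tree $T$ of tokens, let $K_j(T,\cdot)$ be the tree distribution of $T\cup Z_j$. For a tree $T$ without dummies, put
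\[
\pi(T)=\min_{T_0}\,(K_1K_2\cdots K_{2M})(T_0,T),
\]
where $T_0$ ranges over the trees made of dummies. The rule outputs $T$ with probability $\pi(T)$, and otherwise fails.

Consider an ideal run of the walk, started from a sample of $\mu_\Gamma$ that is independent of the batches. Represent its initial edges by the dummies with the same endpoints. Its final tree has law $\mu_\Gamma$ by Lemma~\ref{lem:stationary}. Given the batches, that tree equals $T$ with probability at least $\pi(T)$. So the rule undersamples $\mu_\Gamma$.

Now let $H$ be an $O(1)$-approximation. A batch has expected size $O(Mk)$ by (F2), which gives the size bound. Also $\E L_{Z_j}=ML_\Gamma$, and by (F1) each token contributes $\preceq O(1)L_\Gamma$. By Lemma~\ref{lem:chernoff}, w.h.p.\ $L_{Z_j}\succeq(M/2)L_\Gamma$ for all $j$. Fix such batches. In any multigraph of tokens containing $Z_j$, every token $e$ has marginal at most $2R_\Gamma(e)/(MR_H(e))\le1/4$.

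Measure the distance between trees by $|T\setminus T'|$. Let $T'=T-e+e'$ be adjacent trees of tokens available before step $j$, and let $Y=T\cup T'\cup Z_j$. Then $K_j(T,\cdot)$ is $\mu_Y$ conditioned on avoiding $e'$, and $K_j(T',\cdot)$ is $\mu_Y$ conditioned on avoiding $e$. By (F3), each is within transportation distance $1/4$ of $\mu_Y$. By path coupling, $K_j$ contracts transportation distance by a factor of two. Put $K'=K_1\cdots K_M$ and $K''=K_{M+1}\cdots K_{2M}$. Any two rows of $K'$, and any two rows of $K''$, are within total variation distance $\delta=k2^{-M}$.

Let $\alpha$ be one row of $K'$, and let $\beta=\alpha K''$. For every start $x$ and every tree $z$,
\begin{align*}
(K'K'')(x,z)&\ge\sum_y\min\{\alpha(y),K'(x,y)\}\,\min\{\beta(z),K''(y,z)\}\\
&\ge(1-\delta)\beta(z)-\sum_y\alpha(y)\bigl(\beta(z)-K''(y,z)\bigr)_+.
\end{align*}
The last expression does not depend on $x$, is at most $\beta(z)$, and has sum over $z$ at least $1-2\delta$. A dummy survives each step with probability at most $1/4$, so $\beta$ gives mass at most $\delta$ to trees with a dummy. Hence $\sum_T\pi(T)\ge1-3\delta$.
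\end{proof}

\subsection{The Broadcast Algorithm}\label{sec:bcc}

The next lemma is a form of the light association of \cite{AH26}, obtained by the peeling of \cite{BE10}.

\begin{lemma}\label{lem:broadcast}
Let $H$ and $\lambda>0$ be public, with $\lambda L\preceq4L_H$. A Poisson process on $E$ with intensity $M\lambda w_eR_H(e)$ can be generated and made public in $O(\log n)$ BCC rounds w.h.p.
\end{lemma}

\begin{proof}
Put $q_e=\lambda w_eR_H(e)\le4w_eR(e)$. By (F2), the edges inside any vertex set $W$ have total $q$-weight at most $4|W|$. In each round, every remaining vertex whose remaining $q$-degree is at most $16$ announces this, takes its remaining edges, and leaves. Ties are broken by identifier. At least half of the remaining vertices leave in each round, so $O(\log n)$ rounds assign all edges. Each vertex then draws the points on its own edges and broadcasts them. W.h.p.\ it has $O(M)$ points.
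\end{proof}

\begin{proposition}\label{prop:bcc}
An $O(\log^2n)$-round BCC protocol undersamples $\mu$ and succeeds w.h.p.
\end{proposition}

\begin{proof}
Bor\r{u}vka's algorithm makes a maximum spanning tree $F$ public in $O(\log n)$ rounds. No edge is heavier than an edge on its path in $F$, so $L_F\preceq L\preceq n^3L_F$. Let $J=\lceil3\log_2n\rceil$, $\lambda_j=2^{j-J}$ and $L_j=L_F+\lambda_jL$.

We construct public graphs $H_j$ with $\frac12L_j\preceq L_{H_j}\preceq\frac32L_j$, starting from $H_0=F$. Given $H_j$, we have $\lambda_{j+1}L\preceq2L_j\preceq4L_{H_j}$, so Lemma~\ref{lem:broadcast} applies with $\lambda=\lambda_{j+1}$. Let $H_{j+1}$ consist of $F$ and the resulting points, with weights $1/(MR_{H_j}(e))$. The points have expected Laplacian $\lambda_{j+1}L$, and each contributes $\preceq L_{H_j}/M\preceq\frac{3}{2M}L_{j+1}$. Lemma~\ref{lem:chernoff} gives the invariant for $j+1$ w.h.p.

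Since $L\preceq L_J\preceq2L$, the graph $H=H_J$ is a $3$-approximation of $G$. Use Lemma~\ref{lem:broadcast} to publish $2M$ batches for $(G,H)$. All this takes $O(\log^2n)$ rounds.

Every machine now computes the same measure $\pi$ of Proposition~\ref{prop:rule}, which has $2^{O(n\log n)}$ atoms. In $O(1)$ rounds the machines broadcast the first $Cn\log n$ binary digits of a uniform number in $[0,1]$. W.h.p.\ these determine the outcome of the rule; otherwise we fail.
\end{proof}

\subsection{Terminals and Blocks}\label{sec:blocks}

The rest of the paper concerns the Congested Clique. Put $k=\lfloor n/\log^{c_0}n\rfloor$, where the constant $c_0$ is fixed in Section~\ref{sec:schur}, and put $s=\lceil C(n/k)\log n\rceil$. We begin with crude resistance overestimates, splitting the graph as in \cite{Kor16}.

\begin{lemma}\label{lem:rho}
In $O(1)$ rounds, the endpoints of each edge $e$ can learn a power of two $\rho_e$ such that $R(e)\le\rho_e\le2/w_e$ and $\sum_ew_e\rho_e=O(n^{3/2})$.
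\end{lemma}

\begin{proof}
Split $V$ into $\lfloor\sqrt n\rfloor$ groups of size $O(\sqrt n)$. For each pair of groups, possibly equal, one machine receives the $O(n)$ edges between them. It computes their resistances in that subgraph and rounds up. By (F2), each subgraph contributes $O(\sqrt n)$ to the sum.
\end{proof}

We make public the maximum spanning trees for both sets of edge values $y=w$ and $y=1/\rho$, with ties broken in a fixed way. \emph{Prim's order} from $v$ starts with $v$ and repeatedly adds the far end of the $y$-largest edge leaving the current set. These orders are public.

\begin{definition}
A set $A\subseteq V$ is \emph{good} if the following hold for every vertex $v$.
\begin{enumerate}
\item[(a)] For both choices of $y$, $A$ meets the first $s$ vertices in Prim's order from $v$.
\item[(b)] $A$ meets every $s$ consecutive neighbors of $v$, when these are sorted by edge weight.
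\item[(c)] W.h.p., a random walk from $v$ hits $A$ before it has visited $s$ distinct vertices outside $A$.
\end{enumerate}
\end{definition}

Supersets of good sets are good. A uniformly random $k$-set misses a fixed $s$-set with probability at most $n^{-C}$, so it is good w.h.p. For (c), apply this to the first $s$ distinct vertices of the walk, and use Markov's inequality.

Fix $y$ and $A$. For $v\notin A$, let $\theta(v)$ be the largest $\theta$ such that some path from $v$ to $A$ has $y_e\ge\theta$ on all its edges. The \emph{block} of $v$ is its component in the graph of edges with $y_e>\theta(v)$. The function $\theta$ is constant on a block, the blocks partition $V\setminus A$, and edges leaving the block of $v$ have $y_e\le\theta(v)$. The blocks are determined by $A$ and the maximum spanning tree.

Prim's order from $v$ lists the block of $v$ first, and it uses only edges with $y_e\ge\theta(v)$ until it reaches $A$. So when $A$ is good,
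\begin{equation}\label{eq:prim}
\begin{gathered}
\text{the block of $v$ has fewer than $s$ vertices, and}\\
\text{a public path of fewer than $s$ edges with $y_e\ge\theta(v)$ joins $v$ to $A$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:phi}
For every public nonempty $S$ there is a public map $\phi:V\to S$ that fixes $S$. It can be chosen so that, if $S$ is good, $R(\phi(u),\phi(v))\le5s\rho_e$ for all edges $e=uv$.
\end{lemma}

\begin{proof}
Use the blocks for $y=1/\rho$ and $A=S$. Map each block to the first terminal in Prim's order from its smallest vertex. By \eqref{eq:prim}, $R(u,\phi(u))\le2s/\theta(u)$ for $u\notin S$. If $e$ lies inside a block, then $\phi(u)=\phi(v)$. Otherwise $\rho_e\ge1/\theta(x)$ for each endpoint $x\notin S$, and the triangle inequality gives the bound.
\end{proof}

From now on, blocks refer to $y=w$. An edge is \emph{crossing} if it does not lie inside a block. At each $x\notin A$ that has a crossing edge, add a loop that raises the total crossing weight at $x$ to the next power of two, and count the loop as crossing. Call the total $\partial_x$, with $\partial_x=0$ if $x$ has no crossing edge, and call the new graph $G_A$. The loops change neither resistances nor spanning trees. Deleting loop steps from a random walk in $G_A$ gives a random walk in $G$.

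The \emph{description} of a block consists of its inner edge weights and its numbers $\partial_x$. It has $O(s^2)$ words when $A$ is good. A walk can stay in a block for exponentially long, but it rarely leaves one.

\begin{lemma}\label{lem:crossings}
If $A$ is good, then $\partial_xR(x,A)\le4s^2$ for all $x\notin A$. W.h.p., a walk in $G_A$ hits $A$ within $\ell=\lceil Cs^3\log n\rceil$ crossing steps.
\end{lemma}

\begin{proof}
Let $\theta=\theta(x)$, and let $w(x,A)$ be the total weight from $x$ to $A$. List the edges of $G$ at $x$ of weight at most $\theta$ in decreasing order, and cut the list into groups of $s$. By (b), each full group contains an edge to $A$, which is at least as heavy as every edge in the next group. Hence $\partial_x\le2s(\theta+w(x,A))$. Also $R(x,A)\le\min\{s/\theta,1/w(x,A)\}$, by \eqref{eq:prim}. This proves the first claim.

By (F4) and (c), the expected number of crossing steps from any start is
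\[
\sum_{x\notin A}\Pr[\text{the walk hits }x]\,\partial_xR(x,A)\le2s\cdot4s^2 .
\]
So each further $16s^3$ crossing steps reach $A$ with conditional probability at least $1/2$.
\end{proof}

\subsection{Independent Random Walks}\label{sec:walks}

\begin{proposition}\label{prop:walks}
Suppose that $O(\log n)$ nonempty vertex sets are public, and that at most $n^{1.6}$ requests $(v,A)$, with $A$ one of these sets, are spread evenly over the machines. An $O(1)$-round protocol undersamples the law of independent walks in $G_A$ from $v$ to $A$, one for each request. The requesting machine learns the whole walk and the descriptions of the blocks that it visits. If the sets are good, the protocol succeeds w.h.p.
\end{proposition}

\begin{proof}
Consider the following Markov chain on \emph{states} $(A,v,i)$, with $0\le i\le\ell$. A state is \emph{final} if $v\in A$ or $i=\ell$. A \emph{move} from any other state runs the walk from $v$ through its first crossing step, records that step, and goes to $(A,u,i+1)$, where $u$ is the vertex reached. There are $n\polylog n$ states.

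Given the recorded steps, the pieces of the walk between them are independent, and their laws are determined by the block descriptions. The requesting machine can look up these descriptions and fill in the pieces. So it is enough to generate independent trajectories of the chain. We fail if one of them does not reach $A$, which is unlikely by Lemma~\ref{lem:crossings}.

\emph{Step 1: drawing moves.} Any $n^{1.95}$ moves from given states can be drawn independently in $O(1)$ rounds. First look up the block description and draw the vertex $x$ from which the crossing step leaves. Let $N_x$ be the number of moves that chose $x$, and make these numbers public. Assign $\lceil N_x/n\rceil$ helper machines to $x$, with each machine helping at most two vertices. Every machine $u$ sends $w_{xu}$ to the helpers of $x$. Each helper now knows all edges at $x$, and draws the crossing step for up to $n$ moves.

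\emph{Step 2: following pointers.} Let $I=\lfloor n^{0.9}\rfloor$. Suppose we have $I$ pointer graphs, each with $n\polylog n$ nodes and at most one labelled pointer per node, in which all paths have length at most $\ell$. We compute the path from every node in $O(1)$ rounds w.h.p.

Give each graph a group of $\Theta(n^{0.1})$ machines. Suppose that each node has a record of its next $j$ pointers, and that the records are spread evenly. Send each record to each machine of its group independently with probability $p=1/\polylog n$. We choose $p$ so that w.h.p.\ all machines send and receive $O(n)$ words.

Let $q=\lceil\sqrt{\log n}\rceil$. The next $qj$ pointers from a node are contained in $q$ records. A given machine receives all of these with probability at least $p^q=n^{-o(1)}$, so w.h.p.\ some machine in the group does. Each such machine returns the longer record to the sender of the first record. The replies use the same routes in reverse and have $O(\ell)$ words each. Since $\ell=\polylog n$, $O(1)$ repetitions suffice.

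\emph{Step 3: making the trajectories independent.} We work in phases. At the start of a phase, each unfinished trajectory has a current state. Let $D(z)$ be the expected number of them that would visit the state $z$ if they were continued.

To estimate $D$, build $I$ independent pointer graphs in which each non-final state draws one move. In each graph, count the current trajectories whose pointer path visits $z$, treating those with the same current state together. Let $\widehat D(z)$ be the average count. The $I$ counts are independent, have mean $D(z)$, and lie in $[0,n^{1.6}]$. So w.h.p.
\[
D(z)\le2\widehat D(z)+O(n^{0.7}\log n)\quad\text{for all }z,
\qquad\text{and always}\quad\sum_z\widehat D(z)\le(\ell+1)n^{1.6}.
\]
Put $m(z)=1+\lfloor\widehat D(z)/n^{0.8}\rfloor$. Then $\sum_zm(z)\le n\polylog n$ and $D(z)/(Im(z))=O(n^{-0.1})$.

Now build $I$ fresh pointer graphs, each with $m(z)$ copies of every state $z$. Each copy of a non-final state draws a move and points to a uniformly random copy of the new state. Each unfinished trajectory picks a uniformly random graph and a uniformly random copy of its current state. It follows pointers until it reaches a final state, or a copy that lies on the pointer path of another trajectory.

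Reveal the pointers in increasing order of the coordinate $i$. The occupancy of the copies at level $i$ is determined before their pointers are revealed, and a pointer is accepted only from a copy with a single occupant. So every accepted move is a fresh move of the chain. The accepted moves of all phases therefore form prefixes of independent trajectories, which proves undersampling.

Two pointer paths are independent until they meet. If they visit $z$ with probabilities $P(z)$ and $P'(z)$, they first meet at a copy of $z$ with probability at most $P(z)P'(z)/(Im(z))$. So a given trajectory is stopped early with probability at most
\[
\sum_zP(z)\frac{D(z)}{Im(z)}=O(\ell n^{-0.1}).
\]
After $O(1)$ phases, all trajectories are finished w.h.p.
\end{proof}

\subsection{Sampling on the Terminals}\label{sec:schur}

Given numbers $\sigma_e\ge0$, \emph{extending edges at rate $\sigma$} means the following. Draw a Poisson number of copies of each edge $e$, with mean $w_e\sigma_e$. For each copy, run independent walks in $G$ from its two endpoints to $S$, and join them through $e$. Discard the result if its two ends coincide.

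A copy of the edge in a given position of $\gamma$, say $e$, is extended to $\gamma$ with probability $w(\gamma)/w_e$. So the result is a Poisson process on the edges of $\Gamma_S$ with intensity
\begin{equation}\label{eq:extend}
w(\gamma)\sigma(\gamma),\qquad\text{where }\sigma(\gamma)=\sum_{e\in\gamma}\sigma_e\text{, with multiplicity.}
\end{equation}
Let $|\gamma|$ be the number of distinct interior vertices of $\gamma$. If $S$ is good and $\sigma_e\le\rho_e\polylog n$, there are at most $n^{3/2}\polylog n$ copies w.h.p. Proposition~\ref{prop:walks} then extends them in $O(1)$ rounds, and by (c) they all have $|\gamma|<2s$ w.h.p.

\begin{lemma}\label{lem:sparsify}
There is a constant $c_1$ with the following property. Let $J$ be a weighted multigraph on a public set of $N\le n/\log^{c_1}n$ vertices, with $O(n)$ edges stored at each machine. In $O(1)$ rounds, w.h.p., an $O(1)$-approximation of $J$ can be made public.
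\end{lemma}

\begin{proof}
Merge parallel edges and publish a maximum spanning forest $F$. Let $\beta=n^4$. Form $J_i$ from the edges with weight in $[\beta^i,\beta^{i+1})$ as follows. Replace each endpoint $u$ by a fixed representative $u'$ of its component among the edges of $F$ of weight at least $\beta^{i+2}$, and drop loops.

For an edge $e=uv$ in this range, $w_e(f(u)-f(u'))^2\le(N/\beta)f^\top L_Ff$. Summing over the edges, the union $J'$ of the $J_i$ satisfies
\[
L_J\preceq3L_{J'}+L_F,\qquad L_{J'}\preceq3L_J+L_F.
\]
So $J'+F$ is an $O(1)$-approximation of $J$.

Every non-isolated vertex of $J_i$ represents a component that touches an edge of $F$ with weight in $[\beta^i,\beta^{i+2})$. These sets of representatives are public and have total size at most $4N$. Merge parallel edges in $J_i$, divide by $\beta^i$, and round to integers, which are at most $\poly(n)$. Splitting the weights into binary digits and taking a disjoint union gives one simple unweighted graph on $O(N\log n)$ vertices. Pad it with isolated vertices to size $\Theta(n/\log^{c_1-1}n)$.

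If $c_1$ is large, the seed, the sketch and the sparsifier of Theorem~\ref{thm:sketch} have $O(n)$ words. Publish the seed, let each machine sketch its own edges, and add the sketches coordinate by coordinate. Machine $1$ recovers the sparsifier, which restricts to a sparsifier of each part of the union. It undoes the scaling, adds $F$, and publishes the result.
\end{proof}

Fix $c_0=c_1+2$. The next lemma also controls the amount of data needed for the lifting step. Define
\[
\operatorname{cost}(S)=\sum_{\gamma\in E(\Gamma_S)}w(\gamma)R(\gamma)\min\{|\gamma|,2s\}.
\]

\begin{lemma}\label{lem:choose}
In $O(1)$ rounds, w.h.p., we can publish a good $k$-set $S$ with $\operatorname{cost}(S)=O(n)$, together with an $O(1)$-approximation $H$ of $\Gamma_S$.
\end{lemma}

\begin{proof}
We first show that a uniformly random $k$-set has $\E\operatorname{cost}(S)\le2n$. For $x\notin S$, let $q_a$ be the total weight between $x$ and $a$ in $\Gamma_{S+x}$, and let $q=\sum_{a\in S}q_a$. Split a walk at its first and last visits to $x$. This shows that the edges of $\Gamma_S$ that join $a$ to $b$ through $x$ have total weight $q_aq_b/q$. Therefore
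\[
\sum_{\gamma\ni x}w(\gamma)R(\gamma)\le\sum_{\{a,b\}}\frac{q_aq_b}{q}\bigl(R(a,x)+R(x,b)\bigr)\le\sum_{a\in S}q_aR(a,x).
\]
By (F2), the right side is the expected degree of $x$ in a random tree of $\Gamma_{S+x}$. If $S$ and $x\notin S$ are uniformly random, then $x$ is uniform in $S+x$, so this degree has mean less than $2$. Summing over $x$ proves the claim.

Publish $M$ independent random $k$-sets. W.h.p.\ all are good and one has cost at most $4n$. For all of them in parallel, extend edges at rate $M\rho$. The holder of a resulting walk $\gamma$ looks up $\rho_e$ for its $O(s^2)$ distinct edges and gives it the weight $1/(M\rho(\gamma))$. By \eqref{eq:extend}, the expected Laplacian is $L_{\Gamma_S}$. Since $\rho(\gamma)\ge R(\gamma)$, Lemma~\ref{lem:chernoff} shows that we get a $2$-approximation of each $\Gamma_S$ w.h.p. Apply Lemma~\ref{lem:sparsify} to the disjoint union of these graphs, to obtain a public $H$ for each candidate.

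For each candidate, consider the sum of $R(\gamma)\min\{|\gamma|,2s\}/(M\rho(\gamma))$ over its sampled walks. It has mean $\operatorname{cost}(S)$ and terms at most $2s/M$. So w.h.p.\ it lies between $\frac12\operatorname{cost}(S)-O(s)$ and $2\operatorname{cost}(S)+O(s)$. We compute it to within a constant factor, using $R_H$ in place of $R$, and choose the candidate with the smallest value.
\end{proof}

\begin{lemma}\label{lem:schurtree}
Let $S$ and a connected graph $H$ on $S$ be public. An $O(1)$-round protocol undersamples $\mu_{\Gamma_S}$. Machine $1$ learns the endpoints of the selected walks, and each selected walk is held by a machine known to it. If $S$ and $H$ are as in Lemma~\ref{lem:choose}, then w.h.p.\ the protocol succeeds and the selected walks satisfy $\sum_\gamma|\gamma|=O(n)$.
\end{lemma}

\begin{proof}
Extend edges at rate $\sigma_{uv}=MR_H(\phi(u),\phi(v))$, with $\phi$ from Lemma~\ref{lem:phi}. Since $R_H$ is a metric and $\phi$ fixes $S$, every edge $\gamma$ of $\Gamma_S$ has $\sigma(\gamma)\ge MR_H(\gamma)$. This holds however poor an approximation $H$ is. Keep $\gamma$ with probability $MR_H(\gamma)/\sigma(\gamma)$. By \eqref{eq:extend}, the kept walks form a batch for $(\Gamma_S,H)$. Generate $2M$ batches in parallel, send their endpoints and locations to machine $1$, and apply Proposition~\ref{prop:rule}.

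For $S$ and $H$ as in Lemma~\ref{lem:choose}, we have $\sigma_e=O(Ms\rho_e)$, so the extension takes $O(1)$ rounds. Machine $1$ receives $O(k\log^2n)=O(n)$ words. Under $\mu_{\Gamma_S}$, the sum of $\min\{|\gamma|,2s\}$ over the tree has mean $\operatorname{cost}(S)$, so it is $O(n)$ w.h.p.\ by (F2). The same tail bound holds for a protocol that undersamples $\mu_{\Gamma_S}$. Finally, w.h.p.\ all generated walks have $|\gamma|<2s$.
\end{proof}

\subsection{Lifting the Tree}\label{sec:lift}

Fix a root $o\in S$. For a spanning tree $T$ of $G$, let $T_S$ be the smallest subtree containing $S$. We turn a sample of $\mu_{\Gamma_S}$ into a sample of $T_S$.

For a set $A\ni o$, an \emph{$A$-configuration} is a family of walks $(\gamma_a)_{a\in S\setminus A}$ with two properties. First, $\gamma_a$ starts at $a$ and ends at its next visit to $A\cup S$. Second, the \emph{chain} of every $a$ reaches $A$. Here the chain follows $\gamma_a$, then the walk that starts where $\gamma_a$ ends, and so on. The weight of a configuration is $\prod_ap(\gamma_a)$.

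Orienting toward $o$ identifies the spanning trees of $\Gamma_S$ with the $\{o\}$-configurations. Since $w(\gamma_a)=d_ap(\gamma_a)$, the law $\mu_{\Gamma_S}$ is proportional to this weight.

\begin{algorithm}[ht]
\caption{Lifting}\label{alg:lift}
\begin{algorithmic}[1]
\Require An $\{o\}$-configuration $(\gamma_a)$
\State $A\gets\{o\}$, $\tau\gets\emptyset$
\While{$S\not\subseteq A$}
\State Let $a$ be the smallest vertex of $S\setminus A$, and let $y\to z$ be the last step of its chain
\State Add $y$ to $A$ and add the edge $y\to z$ to $\tau$
\State If $y\in S$, delete $\gamma_y$
\State Cut every remaining walk that visits $y$ at its first visit to $y$
\EndWhile
\State \Return $\tau$
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:lift}
If the input has law $\mu_{\Gamma_S}$, the output of Algorithm~\ref{alg:lift} has the law of $T_S$ for $T\sim\mu$. The algorithm needs only the \emph{first-entrance list} of each $\gamma_a$: its distinct vertices in order of first visit, with the edges by which they are first entered.
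\end{proposition}

\begin{proof}
At all times, each walk ends at its first visit to its last vertex. So the first-entrance lists determine both the last steps and the cuts.

An iteration turns an $A$-configuration into an $(A+y)$-configuration. Unless $y=a$, the chain of $a$ now ends at $y$. Thus the algorithm grows a path from $A$ down to $a$, and then moves to the next terminal. Its output is a tree containing $S$ with all leaves in $S$. Any such tree $\tau$ determines the order $y_1\to z_1,\dots,y_t\to z_t$ in which its edges would be added.

Fix $\tau$, and put $A_i=\{o,y_1,\dots,y_i\}$. Let $W_i$ be the total weight of the $A_i$-configurations from which the algorithm adds exactly the remaining edges of $\tau$. Then $W_t=1$. We claim that
\begin{equation}\label{eq:lift}
W_{i-1}=g_i\,p(y_i\to z_i)\,W_i.
\end{equation}
Here $g_i=1$ if $y_i\in S$. Otherwise, $g_i$ is the expected number of visits to $y_i$ by a walk from $y_i$ stopped at $A_{i-1}\cup S$.

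Write $y=y_i$, $z=z_i$ and $A=A_{i-1}$, and let $a$ be the smallest vertex of $S\setminus A$. Fix a configuration counted in $W_i$. Unless $y=a$, the next edge of $\tau$ points into $y$, so the chain of $a$ ends at $y$. We sum over the $A$-configurations that lead to this one by adding $y\to z$.

If $y\in S$, there is exactly one, obtained by adding the one-step walk $\gamma_y=(y\to z)$. This gives \eqref{eq:lift}.

Let $y\notin S$. Number the walks that end at $y$ as $1,\dots,m$, so that the chain of $a$ ends with walk $1$. A preimage extends each of them by a walk from $y$ stopped at $A\cup S$, and its weight is multiplied by the probability of these $m$ independent extensions. Let $D_j$ be the set of terminals whose chains end with walk $j$. Let $h_j$ be the probability that an extension stops in $D_j$, and put $h_0=1-\sum_{j=1}^mh_j$. Since $z\in A$ is a neighbor of $y$, we have $h_0>0$.

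Draw an arc $j\to j'$ if extension $j$ stops in $D_{j'}$, and an arc $j\to0$ if it stops in none of these sets. The extended family is an $A$-configuration exactly when the arcs form a tree directed toward $0$. By the matrix-tree theorem, this has probability
\[
\det\bigl(\mathrm{Id}_m-\mathbf 1(h_1,\dots,h_m)\bigr)=h_0.
\]
Given such arcs, let $j$ be the last index before $0$ on the route from $1$. The chain of $a$ ends with the step $y\to z$ exactly when extension $j$ does. An unconditioned extension ends with this step with probability $g_ip(y\to z)$, and in that case its arc goes to $0$. So the conditional probability is $g_ip(y\to z)/h_0$. The factors $h_0$ cancel, proving \eqref{eq:lift}.

Let $Q$ be the identity minus the transition matrix of $G$, and let $\Delta(X)$ be the principal minor of $Q$ on $V\setminus X$. By Cramer's rule, $g_i=\Delta(A_i\cup S)/\Delta(A_{i-1}\cup S)$. Hence
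\[
W_0=\frac{\Delta(V(\tau))}{\Delta(S)}\prod_{i=1}^tp(y_i\to z_i).
\]
By the matrix-tree theorem, $\Delta(S)W_0$ is the sum of $\prod_{v\ne o}p(v\to\operatorname{parent}(v))$ over the spanning trees that contain $\tau$. These products are proportional to $\mu$. A spanning tree $T$ contains $\tau$ exactly when $T_S=\tau$. Thus $W_0$ is proportional to $\Pr[T_S=\tau]$.
\end{proof}

\subsection{Attaching the Remaining Vertices}\label{sec:attach}

Given $T_S=\tau$, the rest of $T$ is a random spanning tree of the graph $G/A$ obtained by contracting $A=V(\tau)$.

\begin{proposition}\label{prop:attach}
For every public nonempty $A$, an $O(1)$-round protocol undersamples $\mu_{G/A}$. If $A$ is good, it succeeds w.h.p.
\end{proposition}

\begin{proof}
Work in $G_A$. An \emph{excursion} is a directed walk from $A$ to $A$ whose interior is nonempty and avoids $A$. Let $\Pi$ be a Poisson process of pairs $(\gamma,t)$, with $\gamma$ an excursion and $t\ge0$, of intensity $w(\gamma)\,dt$. Listed by time, the excursions form a random walk on $G_A/A$. By the Aldous--Broder theorem \cite{Ald90,Bro89}, the edges by which the vertices are first entered form a sample of $\mu_{G/A}$. So each $x\notin A$ needs only the earliest excursion that visits it. By (F4), such excursions arrive at rate $1/R(x,A)$.

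Take the block of $x$, tie each of its vertices $y$ to ground with conductance $\partial_y$, and let $r_x$ be the resistance from $x$ to ground. This number is determined by the block description. A walk from $x$ visits $x$ on average $d_xr_x$ times before its first crossing step.

Suppose that $A$ is good. Let $f$ be the harmonic potential with $f(x)=1$ and $f|_A=0$, whose energy is $\mathcal E=1/R(x,A)$. We have $f(y)^2\le R(y,A)\mathcal E$. Using $f$ as a test function on the block, Lemma~\ref{lem:crossings} gives
\[
1/r_x\le\mathcal E+\sum_{y\text{ in the block}}\partial_yf(y)^2\le(1+4s^3)\mathcal E.
\]
Put $\kappa=Cs^3\log n$. It follows that w.h.p.\ every $x$ is visited by time $\kappa r_x$.

Each $x$ makes attempts at the times of a Poisson process of rate $1/r_x$ on $[0,\kappa r_x]$. An attempt runs two independent walks from $x$ to $A$, using Proposition~\ref{prop:walks}. From the first walk, delete everything before the last visit to $x$ that precedes its first crossing step. Discard the attempt if the remainder $\xi$ returns to $x$. Otherwise, form an excursion from the reversal of $\xi$ followed by the second walk $\xi'$.

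A given non-returning $\xi$ arises with probability $d_xr_xp(\xi)$. So an excursion $\gamma$ through $x$, split at its first visit to $x$, is produced at rate $d_xp(\xi)p(\xi')=w(\gamma)$. Keep $(\gamma,t)$ only if $x$ is the smallest interior vertex $y$ of $\gamma$ with $t\le\kappa r_y$. The kept pairs are then distributed as the restriction of $\Pi$ to the pairs that have such a vertex.

For each kept pair and each interior vertex $y$ with $t\le\kappa r_y$, report the time $t$ and the edge by which $\gamma$ first enters $y$. Each $y$ takes its report with the smallest time, which comes from the earliest excursion of $\Pi$ through $y$. We fail if some $y$ has no report, or if the $C\log n$ transmitted significant bits do not determine the smallest time. The latter is unlikely, because the ratio of the first two arrival times of a Poisson process is uniform on $[0,1]$. For good $A$, w.h.p.\ there are $O(n\kappa)$ walks and $O(n\kappa s)$ reports, so $O(1)$ rounds suffice.
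\end{proof}

\begin{algorithm}[ht]
\caption{Congested Clique Random Tree Sampling}\label{alg:main}
\begin{algorithmic}[1]
\Require A graph $G=(V,E,w)$ with rounded weights
\State Compute $\rho$ (Lemma~\ref{lem:rho}), and publish maximum spanning trees for $w$ and $1/\rho$
\State Choose $S$ and $H$ (Lemma~\ref{lem:choose}); fail if $H$ is not connected
\State With fresh randomness, select a spanning tree of $\Gamma_S$ (Lemma~\ref{lem:schurtree})
\State Orient it toward $o$, and send the first-entrance lists of its walks to machine $1$
\State Machine $1$ runs Algorithm~\ref{alg:lift} and publishes $\tau$
\State Sample a spanning tree of $G/V(\tau)$ (Proposition~\ref{prop:attach})
\State \Return the union of this tree and $\tau$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:cc}
Algorithm~\ref{alg:main} takes $O(1)$ Congested Clique rounds, undersamples $\mu$, and succeeds w.h.p.
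\end{theorem}

\begin{proof}
Condition on any outcome $(S,H)$ of line 2. Line 3 undersamples $\mu_{\Gamma_S}$. By Proposition~\ref{prop:lift}, line 5 therefore undersamples the law of $T_S$. Line 6 undersamples the conditional law of the rest of $T$. Hence the algorithm undersamples $\mu$.

W.h.p., $S$ and $H$ are as in Lemma~\ref{lem:choose}. In that case, by Lemma~\ref{lem:schurtree}, w.h.p.\ line 3 succeeds and the lists in line 4 have $O(n)$ words in total. The set $V(\tau)$ contains $S$ and so is good, and line 6 succeeds w.h.p. Each line takes $O(1)$ rounds. In one more round, every vertex announces its parent.
\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:exact} to the protocol of Theorem~\ref{thm:cc} for part (i), and to the protocol of Proposition~\ref{prop:bcc} for part (ii).
\end{proof}

\begin{thebibliography}{99}\small

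\bibitem{Ald90} D.~Aldous. The random walk construction of uniform spanning trees and uniform labelled trees. \emph{SIAM J. Discrete Math.}, 1990.

\bibitem{AH26} N.~Anari and A.~Haqi. Fast spanning tree sampling in Broadcast Congested Clique. arXiv:2603.25018, 2026.

\bibitem{ALOVV21} N.~Anari, K.~Liu, S.~Oveis Gharan, C.~Vinzant and T.-D.~Vuong. Log-concave polynomials IV: approximate exchange, tight mixing times, and near-optimal sampling of forests. \emph{STOC}, 2021.

\bibitem{ALV22} N.~Anari, Y.~P.~Liu and T.-D.~Vuong. Optimal sublinear sampling of spanning trees and determinantal point processes via average-case entropic independence. \emph{FOCS}, 2022.

\bibitem{BE10} L.~Barenboim and M.~Elkin. Sublogarithmic distributed MIS algorithm for sparse graphs using Nash-Williams decomposition. \emph{Distributed Computing}, 2010.

\bibitem{Bro89} A.~Broder. Generating random spanning trees. \emph{FOCS}, 1989.

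\bibitem{Cao23} S.~Cao. Scaling limits of loop-erased Markov chains on resistance spaces via a partial loop-erasing approach. \emph{Advances in Mathematics}, 2023.

\bibitem{CFGUZ19} Y.-J.~Chang, M.~Fischer, M.~Ghaffari, J.~Uitto and Y.~Zheng. The complexity of $(\Delta+1)$ coloring in congested clique, massively parallel computation, and centralized local computation. \emph{PODC}, 2019.

\bibitem{DGGP19} D.~Durfee, Y.~Gao, G.~Goranci and R.~Peng. Fully dynamic spectral vertex sparsifiers and applications. \emph{STOC}, 2019.

\bibitem{FM92} T.~Feder and M.~Mihail. Balanced matroids. \emph{STOC}, 1992.

\bibitem{FdV22} S.~Forster and T.~de~Vos. The Laplacian paradigm in the Broadcast Congested Clique. \emph{PODC}, 2022.

\bibitem{GLMP24} A.~G\"obel, J.~Liu, P.~Manurangsi and M.~Pappik. Perfect sampling from rapidly mixing Markov chains. arXiv:2410.00882, 2024.

\bibitem{GRV09} N.~Goyal, L.~Rademacher and S.~Vempala. Expanders via random spanning trees. \emph{SODA}, 2009.

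\bibitem{Hut18} T.~Hutchcroft. Interlacements and the wired uniform spanning forest. \emph{Annals of Probability}, 2018.

\bibitem{CON26} Improved bounds for distributed random walks and spanning trees. \emph{PODC}, pages 402--413, 2026. doi:10.1145/3796701.3815944.

\bibitem{KLMMS17} M.~Kapralov, Y.~T.~Lee, C.~Musco, C.~Musco and A.~Sidford. Single pass spectral sparsification in dynamic streams. \emph{SIAM J. Comput.}, 2017. arXiv:1407.1289.

\bibitem{KKO21} A.~Karlin, N.~Klein and S.~Oveis Gharan. A (slightly) improved approximation algorithm for metric TSP. \emph{STOC}, 2021.

\bibitem{KM09} J.~Kelner and A.~M\k{a}dry. Faster generation of random spanning trees. \emph{FOCS}, 2009.

\bibitem{Kor16} J.~H.~Korhonen. Deterministic MST sparsification in the congested clique. Preprint, 2016.

\bibitem{Len13} C.~Lenzen. Optimal deterministic routing and sorting on the congested clique. \emph{PODC}, 2013.

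\bibitem{LMP13} M.~Li, G.~L.~Miller and R.~Peng. Iterative row sampling. \emph{FOCS}, 2013.

\bibitem{LP16} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{Now21} K.~Nowicki. A deterministic algorithm for the MST problem in constant rounds of congested clique. \emph{STOC}, 2021.

\bibitem{PRS25} S.~V.~Pemmaraju, S.~Roy and J.~Z.~Sobel. Sublinear-time sampling of spanning trees in the congested clique. \emph{PODC}, 2025.

\bibitem{Sch18} A.~Schild. An almost-linear time algorithm for uniform random spanning tree generation. \emph{STOC}, 2018.

\bibitem{Tro12} J.~A.~Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}, 2012.

\bibitem{Wil96} D.~B.~Wilson. Generating random spanning trees more quickly than the cover time. \emph{STOC}, 1996.

\end{thebibliography}

\end{document}
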